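# Synchronization of chaotic oscillators with slowly switching coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two chaotic oscillators whose coupling alternates between two values, and analyze the regime in which averaging of the coupling no longer applies. Windows of synchronization in this regime are known from simulations and from constant-coefficient approximations. Here the full variational equation is treated on an arbitrary compact invariant set, without assuming hyperbolicity. We prove that, with any timing jitter $\delta>0$, every transverse Lyapunov exponent tends to the duty-weighted mean of its static values as the period $T$ grows. If both static couplings are unstable, the windows therefore end at a period $O(\log(1/\delta))$, and this order is sharp. For long on-phases we reduce the master stability function to a function of the off-time plus a function of the on-time. If the on-phase has a dominated direction the error is exponentially small, and for most duty cycles the formula also holds without jitter over doubly exponentially many periods. Structural hypotheses are verified analytically for the Rössler system.

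## I. Introduction

Whether identical chaotic units synchronize through a fixed link is decided by the master stability function (MSF), the largest Lyapunov exponent transverse to the synchronization manifold [1]. For a link that switches rapidly, the fast switching theorem reduces the problem to the static one with the averaged coupling [2,3].

At lower rates the behavior is richer [4,5]. Frasca et al. [6] studied two Rössler systems whose coupling alternates between two values, neither of which synchronizes them. Numerically and experimentally, they found alternating windows of synchronization at intermediate frequencies, and their simulations showed none at low frequencies. They left open whether the windows reflect the spectral peak of the oscillator or its unstable periodic orbits, and suggested that the proliferation of those orbits explains the lack of structure at low frequency.

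Windows have been analyzed rigorously for maps [7]. For flows, the closest work is that of Jeter, Boateng, Porfiri and Belykh [8]. They neglect the perturbation normal to the focal plane of the Rössler system and obtain explicit, recurring windows from the resulting constant-coefficient equation.

For very slow switching, it is usually argued that the MSF is the duty-weighted mean of the static exponents [9]. This has been proved for cooperative linear systems [10], with a correction given by overlaps of eigenvectors [11]. We know of no proof along a chaotic trajectory. The obstacle is that a switch can send the growing perturbation into a contracting direction, and no invariant cone prevents it. Indeed, the statement is false in general.

This paper proves a slow switching theorem for the whole transverse spectrum, and a formula for the MSF that retains the full chaotic dynamics. Several ideas are borrowed. The use of tiny noise to control cancellations follows Blumenthal, Xue and Young [12] (see also [13]). The subharmonicity arguments are due to Herman [14] and to Sorets and Spencer [15], and the comparison of scales is a form of the avalanche principle of Goldstein and Schlag [16]. What makes these tools applicable is Lemma 1, which shows that displacing a switching instant is enough to remove any exact cancellation.

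Section II introduces the model and Section III states the results. Section IV contains the proofs, Section V treats the Rössler system, and Section VI concludes.

## II. Model

We consider

$$\dot{\mathbf x}_1=f(\mathbf x_1)+\kappa(t)\mathrm E(\mathbf x_2-\mathbf x_1),\qquad \dot{\mathbf x}_2=f(\mathbf x_2)+\kappa(t)\mathrm E(\mathbf x_1-\mathbf x_2),$$

where $f$ is real analytic on $\mathbb R^d$ and $\mathrm E=\mathbf e_1\mathbf e_1^T$ selects the first variable. The main example is the Rössler system

$$\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b+z(x-c).\tag{1}$$

Let $\varphi_t$ be the flow of $f$, $K$ a compact invariant set, and $\mu$ an ergodic probability measure on $K$. The linearized synchronization error obeys

$$\dot\xi=\big(Df(\varphi_t\mathbf x)-2\kappa(t)\mathrm E\big)\xi,\qquad \mathbf x\in K.\tag{2}$$

In an undirected network, $2$ is replaced by a nonzero Laplacian eigenvalue, so our results apply to each transverse mode.

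**Static coupling.** For $\kappa\equiv k$, let $\lambda_1(k)\ge\dots\ge\lambda_d(k)$ be the Lyapunov exponents of (2), and put $\lambda^{(r)}=\lambda_1+\dots+\lambda_r$. Fix $k_1\ne k_2$ and let $\Phi_i(t,t';\mathbf x)$ be the propagator for $\kappa\equiv k_i$. Define

$$S_i^{(r)}(\tau)=\int\log\|\wedge^r\Phi_i(\tau,0;\mathbf x)\|\,d\mu .$$

By subadditivity, $S_i^{(r)}(\tau)\ge\tau\lambda^{(r)}(k_i)$ and $S_i^{(r)}(\tau)/\tau\to\lambda^{(r)}(k_i)$. The superscript is omitted when $r=1$.

**Switching coupling.** The coupling equals $k_1$ for a time $\tau_1$ (the off-phase) and then $k_2$ for a time $\tau_2$ (the on-phase), periodically. We write

$$T=\tau_1+\tau_2=2\pi/\omega,\qquad \theta=\tau_1/T,\qquad \bar\lambda^{(r)}=\theta\lambda^{(r)}(k_1)+(1-\theta)\lambda^{(r)}(k_2).$$

*Jitter* $\delta$ means that each switching instant is displaced from its nominal position by an independent variable, uniform on $[-\delta,\delta]$. The model of [6] has $\delta=0$ and $\theta=1/2$. If $\Psi$ is the propagator of the switched equation, set

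$$\Lambda^{(r)}_{\delta,N}(\tau_1,\tau_2)=\frac1{NT}\,\mathbb E\int\log\|\wedge^r\Psi(NT,0;\mathbf x)\|\,d\mu,\qquad \Lambda^{(r)}_\delta=\lim_N\Lambda^{(r)}_{\delta,N}=\inf_N\Lambda^{(r)}_{\delta,N}.$$

Then $\Lambda_\delta$ is the MSF, and synchronization will mean $\Lambda_\delta<0$. It is the almost sure exponent whenever $\varphi_T$ is ergodic, which holds for all but countably many $T$. Otherwise it is the mean exponent.

**Hypotheses.** Throughout we assume the following observability and controllability condition.

**(H)** Along no orbit in $K$ does the uncoupled variational equation, or its adjoint, have a nonzero solution whose first component vanishes identically.

Some statements also use domination of the on-phase. Here $\sigma_j$ denotes the $j$th singular value.

**(D)** For some $\gamma>0$, the matrix $\Phi_2(t,0;\mathbf x)$ satisfies $\sigma_2/\sigma_1\le Ce^{-\gamma t}$ for all $t\ge0$ and $\mathbf x\in K$.

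Fix $h\in(0,1/2]$ so small that the orbits and both $\Phi_i$ extend holomorphically, with uniform bounds, to complex times $|t|\le12h$. We always take $\delta\le h$ and $\tau_1,\tau_2\ge2h$. The positive constants $C$ and $\alpha$ may change from line to line. They depend only on $f,K,k_1,k_2,h$.

## III. Results

The first result is a low-frequency counterpart of the fast switching theorem.

**Theorem 1.** *For $\delta>0$ and $1\le r\le d$,*

$$-C\log(1/\delta)\le T\Lambda^{(r)}_\delta-S_1^{(r)}(\tau_1)-S_2^{(r)}(\tau_2)\le C\delta .\tag{3}$$

*The upper bound also holds for $\delta=0$. In particular,*

$$\Lambda_\delta^{(r)}\ge\bar\lambda^{(r)}-\frac{C\log(1/\delta)}{T},$$

*and $\Lambda^{(r)}_\delta\to\bar\lambda^{(r)}$ as $T\to\infty$ with $\theta$ fixed and $\log(1/\delta)=o(T)$.*

Thus, if $\bar\lambda>0$, there is no synchronization for $T>C\log(1/\delta)/\bar\lambda$. If $\bar\lambda<0$, all sufficiently slow switching synchronizes. The logarithm cannot be improved, and the jitter cannot simply be dropped.

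**Proposition 1.** *Let $K$ be an equilibrium. Suppose that the rightmost spectrum of (2) is a simple complex pair for $k_1$ and a simple real eigenvalue for $k_2$. Then there are arbitrarily large $\tau_1$ such that, for all $\delta\ge0$ and all $\tau_2$,*

$$T\Lambda_\delta\le T\bar\lambda+\log(\delta+e^{-\alpha\tau_2})+C .$$

We next locate the windows. Suppose that $\lambda_1(k_2)>\lambda_2(k_2)$. Let the unit vector $u(\mathbf x)$ span the leading Oseledets direction of $\Phi_2$, and let $v(\mathbf x)$ be a unit normal to the sum of the other Oseledets spaces. Define

$$J(\tau)=\int\log\big|v(\varphi_\tau\mathbf x)^T\,\Phi_1(\tau,0;\mathbf x)\,u(\mathbf x)\big|\,d\mu,\qquad J_\delta(\tau)=\mathbb E\,J(\tau+q-p),$$

where $p,q$ are independent and uniform on $[-\delta,\delta]$.

**Theorem 2.** *Suppose that $\lambda_1(k_2)>\lambda_2(k_2)$.*

*(a) For fixed $\delta>0$, uniformly in $\tau_1$,*

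$$T\Lambda_\delta=J_\delta(\tau_1)+S_2(\tau_2)+o(1)\qquad(\tau_2\to\infty).\tag{4}$$

*Under (D) the error is at most $C\delta^{-2}e^{-\alpha\tau_2}$.*

*(b) Assume (D) and let $\delta=0$. For $\tau_2\ge C$, every $\tau_1$, and $N\le\exp(e^{\alpha\tau_2})$,*

$$\int_{-h}^{h}\big|T\Lambda_{0,N}(\tau_1+s,\tau_2-s)-J(\tau_1+s)-S_2(\tau_2-s)\big|\,ds\le C\Big(\frac1N+e^{-\alpha\tau_2}\Big)\log 2N .\tag{5}$$

*(c) If also $\lambda_1(k_1)>\lambda_2(k_1)$, there is a finite number $J_\infty$ such that, for every $R$,*

$$\int_{-R}^{R}\big|J(\tau+s)-S_1(\tau)-s\lambda_1(k_1)-J_\infty\big|\,ds\to0\qquad(\tau\to\infty).$$

The error in (5) is exponentially small for $e^{\alpha\tau_2}\le N\le\exp(e^{\alpha\tau_2/2})$. Since $\Lambda_0\le\Lambda_{0,N}$, the corresponding upper bound holds for infinite time as well.

Theorem 2 addresses the questions left in [6], for long on-phases. Up to the stated errors, the windows are the set $J(\tau_1)<-S_2(\tau_2)$. The period enters only through its two parts separately, and no value of $T$ is excluded. Hence the windows of linear stability do not come from a resonance of $T$ with the period of an orbit. They are dips of $J$, which occur when the off-phase carries $u$ close to the hyperplane $v^\perp$.

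By part (c), these dips fade as $\tau_1$ grows whenever the uncoupled oscillator has a simple leading exponent. At a focus they persist forever, by Proposition 1. A constant-coefficient focal model therefore has a different low-frequency behavior from the chaotic system that it approximates.

Finally, we give two infinite-time results for strictly periodic signals. Neither uses (D).

**Theorem 3.** *(a) Let $K$ be a periodic orbit. Suppose that $\lambda_r(k_i)>\lambda_{r+1}(k_i)$ for $i=1,2$, or that $r=d$. Then $|\Lambda_0^{(r)}-\bar\lambda^{(r)}|\le C/T$ for all $\tau_1,\tau_2\ge C$.*

*(b) Let $K$ and $\mu$ be arbitrary. Add to the square wave, at each time $nT$, a coupling pulse that multiplies the first component of $\xi$ by $\zeta$. Let $\Gamma(\tau_1,\tau_2,\zeta)$ be the resulting MSF multiplied by the period. For $0<\beta\le1/2$, the mean of*

$$|\Gamma(\tau_1+s_1,\tau_2+s_2,\zeta)-S_1(\tau_1)-S_2(\tau_2)|$$

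*over $|s_1|,|s_2|\le h/2$ and $1-\beta\le\zeta\le1$ is at most $C\log(1/\beta)$.*

## IV. Analysis

### A. Displacing a switching instant

Delaying a switch from $k_j$ to $k_i$ by a time $p$ inserts into the propagator the factor

$$G_{ij}(p;\mathbf x)=\Phi_i(0,p;\mathbf x)\,\Phi_j(p,0;\mathbf x).$$

Let $t_n=nT$ and $t_n'=nT+\tau_1$ be displaced by $p_n$ and $q_n$. Then $\Psi(NT,0)$ is the ordered product over $0\le n<N$ of

$$\Phi_2(t_{n+1},t_n')\;G_{21}(q_n;\varphi_{t_n'}\mathbf x)\;\Phi_1(t_n',t_n)\;G_{12}(p_n;\varphi_{t_n}\mathbf x),\tag{6}$$

up to two end factors that are bounded and have bounded inverses.

**Lemma 1.** *Let $i\ne j$. Each of the following functions has maximum modulus at least $\alpha$ over $p,q,p'\in[-h,h]$, uniformly over base points in $K$:*

1. *$\det\big(U^TG_{ij}(p;\mathbf x)W\big)$, where $U,W$ are $d\times r$ with orthonormal columns;*
2. *$v^TG_{21}(q;\mathbf x')\,Q\,G_{12}(p;\mathbf x)u$, for any $u,v,Q$ of norm one;*
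3. *$\mathbf e_1^T\Phi_2(p',0;\mathbf x'')\,Q_2\,G_{21}(q;\mathbf x')\,Q_1\,\Phi_1(0,p;\mathbf x)\mathbf e_1$, for any $Q_1,Q_2$ of norm one.*

*Proof.* By compactness, it suffices to show that none of the functions vanishes identically.

A solution of (2), or of its adjoint, with zero first component also solves the uncoupled equation. By (H) and analyticity, the rows $\mathbf e_1^T\Phi_i(p,0)$ therefore span $\mathbb R^d$ as $p$ ranges over any interval. The same holds for the columns $\Phi_i(0,p)\mathbf e_1$.

Put $F(p)=U^TG_{ij}(p)W$. Its derivative has rank at most one:

$$F'=2(k_i-k_j)\,\mathbf b\,\mathbf a^T,\qquad \mathbf b=U^T\Phi_i(0,p)\mathbf e_1,\qquad \mathbf a^T=\mathbf e_1^T\Phi_j(p,0)W .$$

By the spanning property, no constant nonzero vector is orthogonal to $\mathbf a(p)$, or to $\mathbf b(p)$, on an interval.

Suppose that $\det F\equiv0$. On an interval where the rank is constant, choose analytic bases $w_m$ of $\ker F$ and $y_l$ of $\ker F^T$. Differentiating $Fw_m=0$ and multiplying by $y_l^T$ gives

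$$(y_l^T\mathbf b)(\mathbf a^Tw_m)=0\quad\text{for all } l,m .$$

By analyticity, either all $\mathbf a^Tw_m$ vanish identically or all $y_l^T\mathbf b$ do. In the first case $F'w_m=0$, so $Fw_m'=0$ and $\ker F$ is constant. It then contains a constant nonzero vector orthogonal to $\mathbf a$, a contradiction. The second case is symmetric. This proves item 1.

By item 1 with $r=1$, the vectors $G_{12}(p)u$ span $\mathbb R^d$, and so do the vectors $G_{21}(q)^Tv$. If the function in item 2 vanished identically, $Q$ would be zero. If the function in item 3 did, then $Q_2G_{21}(q)Q_1\equiv0$, contrary to item 1. ∎

**Lemma 2.** *Let $g$ be a scalar or matrix function of at most three variables, holomorphic with $\|g\|\le1$ on the polydisc of radius $12h$. Suppose that $\|g(\mathbf z_0)\|\ge e^{-\beta}$, with $\beta\ge1$, at a point of the real cube with sides $[-h,h]$. For $\mathbf z$ uniform on that cube,*

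$$\mathbb P\big(\|g(\mathbf z)\|<e^{-\beta t}\big)\le Ce^{-\alpha t}.$$

*Proof.* Pairing with suitable unit vectors reduces the claim to scalar $g$. We use Cartan's estimate [17, Lecture 11]: if $F$ is holomorphic on $|\rho|\le2e$ and $|F(0)|=1$, then

$$\log|F|\ge-\log(15e^3/\eta)\,\log\max|F|$$

on $|\rho|\le1$, outside discs whose radii sum to at most $\eta$. Apply it to $F(\rho)=g(\mathbf z_0+\rho(\mathbf z_1-\mathbf z_0))/g(\mathbf z_0)$, with $\mathbf z_1$ on the boundary of the cube. This is allowed because $h+4eh<12h$. Integrating in polar coordinates about $\mathbf z_0$ gives the claim. ∎

Consequently, if $g$ is one of the first two functions in Lemma 1 and its arguments are uniform on $[-\delta,\delta]$, then

$$\mathbb P(|g|<t)\le C\delta^{-2}t^\alpha,\qquad \mathbb E\big|\log|g|\big|\le C\log(1/\delta),\qquad \mathbb E\log^2|g|\le C\delta^{-2}.\tag{7}$$

### B. Proof of Theorem 1

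The upper bound follows from (6) and $\|G_{ij}(p)\|\le e^{C|p|}$.

For the lower bound, follow an $r$-dimensional subspace through the product (6). Just before a factor $G_{ij}(p)$, let $W$ be an orthonormal basis of its image. Let $U$ contain the $r$ leading right singular vectors of the next static factor $\Phi_i$. The pair $\Phi_iG_{ij}(p)$ multiplies $r$-volume by at least

$$\|\wedge^r\Phi_i\|\cdot\big|\det\big(U^TG_{ij}(p)W\big)\big| .$$

Here $U$ depends only on $\mathbf x$, and $W$ only on $\mathbf x$ and the earlier displacements. By (7), the conditional expectation of the logarithm is at least $\log\|\wedge^r\Phi_i\|-C\log(1/\delta)$. Sum over the $2N$ switches, integrate over $\mu$, divide by $N$, and let $N\to\infty$. This gives (3). The remaining assertions follow from the properties of $S_i^{(r)}$. ∎

### C. Products of nearly rank-one matrices

Without jitter, the same two displacements must serve for all periods. The following lemma replaces independence.

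**Lemma 3.** *Let $A_n(\mathbf z)$, $n\in\mathbb Z$, be invertible matrices, holomorphic on the bidisc of radius $12h$ and real for real $\mathbf z$. Suppose that*

$$A_n=u_{n+1}w_n(\mathbf z)^T+R_n(\mathbf z),\qquad |u_n|=1,\quad |w_n|\le C,\quad \|R_n\|\le C\varepsilon ,$$

*where the $u_n$ are real and constant and the $w_n$ are holomorphic. Suppose that each $m_n=w_n^Tu_n$ has maximum modulus at least $\alpha$ on $[-h,h]^2$. Then, for small $\varepsilon$, for $N\le\exp(\varepsilon^{-\alpha})$, and for $\mathbf z$ uniform on $[-h,h]^2$,*

$$\mathbb E\Big|\log\|A_{N-1}\cdots A_0\|-\sum_{n<N}\log|m_n|\Big|\le C(1+N\varepsilon^\alpha)\log2N .$$

*Proof.* Multiplying all $A_n$ by one constant, we may assume that $\|A_n\|\le1$. Then $\|\wedge^2A_n\|\le C\varepsilon=:e^{-\chi}$.

For an integer interval $I$, let $A_I$ be the ordered product and put $D(I)=-\log\|A_I\|$. The function $D$ is nonnegative and superadditive. Define the loss at the junction $n$ on scale $2^j$ by

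$$\Delta_j(n)=D([n-2^j,n+2^j))-D([n-2^j,n))-D([n,n+2^j))\ge0 .$$

*Step 1: the shortest scale.* We have

$$\|A_{n-1}\|=|w_{n-1}|+O(\varepsilon),\qquad \|A_nA_{n-1}\|=|m_n||w_{n-1}|+O(\varepsilon),\qquad |w_{n-1}|\ge|m_{n-1}| .$$

By Lemma 2, $|m_{n-1}|$ and $|m_n|$ are both at least a fixed positive constant at some common point. Lemma 2 then gives $\mathbb ED(I)\le H_0$ and $\mathbb ED(I)^2\le C$ for $|I|\le2$, where $H_0\ge1$ is a constant.

The event $|m_{n-1}|,|m_n|\ge\varepsilon^{1/4}$ has probability at least $1-C\varepsilon^\alpha$. Use the expansions on this event and the Cauchy–Schwarz inequality on its complement. This gives

$$\mathbb E\big|D(\{n\})+\Delta_0(n)+\log|m_n|\big|\le C\varepsilon^\alpha .\tag{8}$$

Fix $H=2H_0+1$.

*Step 2: doubling.* Let $L=2^j$ and suppose that $\mathbb ED(I)\le2HL$ for all $I$ of length $2L$. We claim that, with constants independent of $j$,

$$\mathbb E|\Delta_{j+1}(n)-\Delta_j(n)|\le CL\varepsilon^\alpha .\tag{9}$$

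Split $[n-2L,n+2L)$ into consecutive intervals $I_1,\dots,I_4$ of length $L$. Let $\Omega$ be the event that $D(I_i\cup I_{i+1})\le\chi L/10$ for $i=1,2,3$. By Lemma 2, $\mathbb P(\Omega^c)\le Ce^{-\alpha\chi}$.

On $\Omega$, the ratio $\sigma_2/\sigma_1$ of $A_{I_i}$ equals $\|\wedge^2A_{I_i}\|/\|A_{I_i}\|^2\le e^{-0.8\chi L}$. Hence there are unit vectors $\mathbf a_i,\mathbf b_i$ with

$$A_{I_i}/\|A_{I_i}\|=\mathbf a_i\mathbf b_i^T+O(e^{-0.8\chi L}).$$

The definition of $\Omega$ forces $\vartheta_i:=|\mathbf b_{i+1}^T\mathbf a_i|\ge\frac12e^{-0.1\chi L}$. Multiplying out, we obtain on $\Omega$

$$\Delta_j(n)=-\log\vartheta_2+O(e^{-0.5\chi L}),$$

$$\Delta_{j+1}(n)=-\log(\vartheta_1\vartheta_2\vartheta_3)+\log\vartheta_1+\log\vartheta_3+O(e^{-0.5\chi L}).$$

The two losses therefore differ by $O(e^{-0.5\chi L})$ there.

To treat $\Omega^c$, choose a point at which the three quantities $D(I_i\cup I_{i+1})$ sum to at most $6HL$. This point lies in $\Omega$ when $\chi\ge60H$. At it,

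$$D(I_1\cup\dots\cup I_4)=D(I_1\cup I_2)+D(I_3\cup I_4)+\Delta_{j+1}(n)\le6HL+1 .$$

Lemma 2 gives $\mathbb ED(I_1\cup\dots\cup I_4)^2\le CL^2$. Both losses are at most $D(I_1\cup\dots\cup I_4)$, so Cauchy–Schwarz proves (9).

*Step 3: induction.* Let $|I|=2^l$. Repeated bisection writes $D(I)$ as $\sum_{n\in I}D(\{n\})$ plus one loss at each interior junction. Exactly $2^{l-1-j}$ of these losses are on scale $2^j$.

Suppose that $\mathbb ED(I')\le H|I'|$ for the lengths $2,4,\dots,2^{l-1}$. Then (9) gives $\mathbb E|\Delta_j-\Delta_0|\le C2^j\varepsilon^\alpha$ for $j<l$. Hence

$$\mathbb E\Big|D(I)-\sum_{n\in I}D(\{n\})-\sum_{\text{interior }n}\Delta_0(n)\Big|\le Cl2^l\varepsilon^\alpha .$$

In particular $\mathbb ED(I)\le(2H_0+Cl\varepsilon^\alpha)2^l\le H2^l$, as long as $Cl\varepsilon^\alpha\le1$. The induction therefore continues throughout this range of $l$. Together with (8), it yields

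$$\mathbb E\Big|D(I)+\sum_{n\in I}\log|m_n|\Big|\le C+C(l+1)2^l\varepsilon^\alpha .$$

For general $N$, take $N\le2^l<2N$ and split $[0,N)$ and $[N,2^l)$ into $O(\log2N)$ dyadic intervals. By superadditivity, $D([0,N))$ is at least the sum of $D$ over the first family. It is at most $D([0,2^l))$ minus the sum over the second family. The lemma follows after decreasing $\alpha$. ∎

### D. Proof of Theorem 2

By the Oseledets theorem [18],

$$\frac{\Phi_2(\tau,0;\mathbf x)}{\|\Phi_2(\tau,0;\mathbf x)\|}=\pm u(\varphi_\tau\mathbf x)v(\mathbf x)^T+R(\tau,\mathbf x),\tag{10}$$

where $R\to0$ in $\mu$-probability as $\tau\to\infty$.

Condition (D) is equivalent to the existence of a continuous dominated splitting into a line and a hyperplane over $K$ [19]. In that case $u$ and $v$ are defined on all of $K$, up to sign, and $|v^Tu|\ge\alpha$. Moreover $\|R\|\le Ce^{-\gamma\tau}$, after decreasing $\gamma$ if necessary. Applying (10) to $u$ then gives

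$$S_2(\tau)=\tau\lambda_1(k_2)-\int\log|v^Tu|\,d\mu+O(e^{-\gamma\tau}).\tag{11}$$

Let $A_n$ be the matrix (6) divided by the norms of its two static factors. Put

$$B_n=G_{21}\,\frac{\Phi_1}{\|\Phi_1\|}\,G_{12},\qquad u_n=u(\varphi_{t_n}\mathbf x),\qquad v_n=v(\varphi_{t_n'}\mathbf x),\qquad m_n=v_n^TB_nu_n .$$

Then $A_n=\pm u_{n+1}v_n^TB_n+RB_n$, and $m_n$ is a function of the type in item 2 of Lemma 1.

The line $u$ and the hyperplane $v^\perp$ are invariant under $\Phi_2$. Both the line and the quotient by the hyperplane have mean logarithmic growth rate $\lambda_1(k_2)$. Expanding the two factors $G$ therefore gives

$$\int\log|m_n|\,d\mu=J(\tau_1+s)-S_1(\tau_1)-s\lambda_1(k_2),\qquad s=q_n-p_n .\tag{12}$$

*Part (a).* Follow a fixed initial vector. Let $\xi_n$ be its normalized image before the factor $A_n$, and put $g_n=|A_n\xi_n|$. We have $g_n\ge|v'^TB_n\xi_n|$, where $v'$ is the leading right singular vector of the factor $\Phi_2$ in $A_n$. Conditioning on $\mathbf x$ and the past shows that $g_n$ satisfies (7), as does $m_n$.

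Fix a small $\varepsilon$ and let $\pi_\varepsilon=\mu(\|R(\tau_2,\cdot)\|>\varepsilon)$. Suppose that the remainders $R$ in $A_{n-1}$ and $A_n$ have norm at most $\varepsilon$, and that $g_{n-1},|m_n|\ge\varepsilon^{1/3}$. Then $\xi_n=\pm u_n+O(\varepsilon^{2/3})$, and hence $\log g_n=\log|m_n|+O(\varepsilon^{1/3})$. Applying (7) and Cauchy–Schwarz to the complementary event, we get

$$\mathbb E\int\big|\log g_n-\log|m_n|\big|\,d\mu\le C\delta^{-2}\big(\varepsilon^\alpha+\pi_\varepsilon^{1/2}\big),\qquad n\ge1 .$$

The norm of a product is comparable to the largest norm of the images of $d$ basis vectors. Summing over $n$ and using (12) with $\mathbb Es=0$, we bound the error in (4) by $C\delta^{-2}(\varepsilon^\alpha+\pi_\varepsilon^{1/2})$, for every $\tau_1$. Let $\tau_2\to\infty$ and then $\varepsilon\to0$. Under (D), take instead $\varepsilon=Ce^{-\gamma\tau_2}$, for which $\pi_\varepsilon=0$.

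*Part (b).* Set $p_n=p$ and $q_n=q$ for all $n$. This is the exact square wave with dwell times $(\tau_1+s,\tau_2-s)$, where $s=q-p$, started from $\varphi_p\mathbf x$.

For every $\mathbf x\in K$, Lemma 3 applies with $\mathbf z=(p,q)$ and $\varepsilon=e^{-\gamma\tau_2}$. Integrate its conclusion over $\mu$, divide by $N$, and use (11) and (12). Since the density of $s$ is at least $1/(4h)$ on $[-h,h]$, we obtain (5).

*Part (c).* Let $\hat u,\hat v$ be the analogues of $u,v$ for $k_1$. Put $\psi_1=\log|v^T\hat u|$ and $\psi_2=\log|\hat v^Tu|$. By invariance, $\psi_1(\varphi_q\mathbf x)$ differs by a bounded amount from $\log|v^TG_{21}(q;\mathbf x)\hat u|$. Lemmas 1 and 2 thus give $\psi_1\in L^2(\mu)$, and likewise $\psi_2\in L^2(\mu)$. Define

$$X_\tau(\mathbf x)=\log\frac{|v(\varphi_\tau\mathbf x)^T\Phi_1(\tau,0;\mathbf x)u(\mathbf x)|}{\|\Phi_1(\tau,0;\mathbf x)\|}.$$

By (10) applied to $\Phi_1$, we have $X_\tau-\psi_1\circ\varphi_\tau-\psi_2\to0$ in probability. Also, $X_{\tau+q-p}(\varphi_p\mathbf x)$ differs by a bounded amount from $\log|m_0|$, taken with $\tau_1=\tau$. Hence $X_{\tau+s}$ is bounded in $L^2(d\mu\,ds)$ on $|s|\le h$, uniformly in $\tau$. By uniform integrability,

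$$\int_{-h}^h|J(\tau+s)-S_1(\tau+s)-J_\infty|\,ds\to0,\qquad J_\infty=\int(\psi_1+\psi_2)\,d\mu .$$

Finally, (10) for $\Phi_1$ and bounded convergence give $S_1(\tau+s)-S_1(\tau)\to s\lambda_1(k_1)$. Covering $[-R,R]$ by finitely many intervals completes the proof. ∎

### E. Proof of Proposition 1

At the equilibrium,

$$v^T\Phi_1(\tau,0)u=e^{\lambda_1(k_1)\tau}\big(A\cos(\nu\tau+\psi)+o(1)\big),\qquad \nu\ne0 .$$

If $A=0$, then either $v$ annihilates the focal plane, or $u$ lies in the complementary invariant subspace. Either case makes a function in item 1 of Lemma 1 vanish identically. So $A\ne0$, and the left side has arbitrarily large zeros.

If $\tau_1$ is such a zero, then $|m_n|\le C\delta$. Cut every on-phase at its midpoint and apply (10) to both halves. Each resulting block has norm at most $Ce^{T\bar\lambda}(\delta+e^{-\gamma\tau_2/2})$, and submultiplicativity gives the claim. ∎

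### F. Proof of Theorem 3

*Part (a).* For $r=d$, Liouville's formula gives equality. Let $r<d$. By Floquet theory, $\|\wedge^r\Phi_i(\tau,0)\|$ is comparable to $e^{\tau\lambda^{(r)}(k_i)}$, which gives the upper bound. Moreover, $\wedge^r\Phi_i$ satisfies (10) with an exponentially small remainder and with decomposable unit $r$-vectors $U_i,V_i$.

The overlaps

$$O_{ij}(p;\mathbf x)=V_i(\mathbf x)^T\big(\wedge^rG_{ij}(p;\mathbf x)\big)U_j(\mathbf x)$$

do not vanish identically in $p$, by Lemma 1. For real $|t|\le h$, the function $O_{ij}(p;\varphi_t\mathbf x)$ is a nonzero multiple of $O_{ij}(p+t;\mathbf x)$. Finitely many base points cover the orbit in this way, and each contributes finitely many zeros in $|p|\le2h$. By compactness, there is therefore $\eta\in(0,h)$ such that $|O_{ij}(\mathrm i\eta;\mathbf x)|\ge\alpha$ on the whole orbit.

For real $p$, the propagator $\Psi(NT,0;\varphi_p\mathbf x)$ is the product of the matrices (6) with all displacements equal to $p$, times two bounded end factors. It extends holomorphically in $p$. Let $F_N(p)$ be the $\mu$-integral of the logarithm of the norm of its $r$th exterior power. This function is subharmonic. By invariance of $\mu$ it does not depend on $\operatorname{Re}p$, so it is convex in $\operatorname{Im}p$.

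Submultiplicativity gives

$$F_N(2\mathrm i\eta)\le N(T\bar\lambda^{(r)}+C)+C .$$

At $p=\mathrm i\eta$, let $\varepsilon$ bound the remainders in (10); it is small when both dwell times are large. Each normalized factor $\wedge^r(\Phi_iG_{ij})$ maps a vector $U_j+O(\sqrt\varepsilon)$ to a multiple of $U_i+O(\varepsilon)$, with a coefficient of modulus at least $\alpha/2$. Hence

$$F_N(\mathrm i\eta)\ge N(T\bar\lambda^{(r)}-C)-C .$$

By convexity, $F_N(0)\ge2F_N(\mathrm i\eta)-F_N(2\mathrm i\eta)$. Dividing by $NT$ and letting $N\to\infty$ gives the lower bound.

*Part (b).* Let $M(\mathbf x)$ be the one-period propagator without the pulse, and let $M_n=M(\varphi_{nT}\mathbf x)$. The pulse acts by $P=I+(\zeta-1)\mathrm E$. The entry

$$\mathbf e_1^TM_{N-1}PM_{N-2}\cdots PM_0\mathbf e_1$$

is a polynomial in $\zeta$ of degree at most $N-1$. Its coefficient of $\zeta^{N-1}$ is $\prod_n\mathbf e_1^TM_n\mathbf e_1$.

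The mean of $\log|\zeta-\zeta_0|$ over an interval of length $\beta$ is at least $\log(\beta/2e)$, for every complex $\zeta_0$. Factor the polynomial, integrate over $\mu$, and let $N\to\infty$. The mean of $\Gamma$ over $\zeta$ is then at least

$$\int\log|\mathbf e_1^TM\mathbf e_1|\,d\mu-\log(2e/\beta).$$

Now displace the instants $0,\tau_1,T$ by independent $p,q,p'$, uniform on $[-h,h]$. By item 3 of Lemma 1 and by Lemma 2, the mean of the last integral is at least $S_1(\tau_1)+S_2(\tau_2)-C$. On the other hand, $\Gamma\le S_1(\tau_1)+S_2(\tau_2)+C$ pointwise. The density of $(s_1,s_2)=(q-p,p'-q)$ is bounded below on $[-h/2,h/2]^2$, and the claim follows. ∎

## V. Application to the Rössler system

**Theorem 4.** *Let $a,b,c>0$ and let $K$ be any compact invariant set of (1). Then (H) holds. Put*

$$X=\max\{0,\max_K(c-x)\},\qquad Z=\max_Kz,\qquad k_*=\frac X2+\max\Big\{\sqrt{1+Z},\frac1a\Big\}.$$

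*If $k_2>k_*$, then (D) holds, and for every $\mu$*

$$\lambda_1(k_2)\ge a-\frac{2}{2k_2-X}>0 .$$

*Proof.* We first show that $z>0$ on $K$. Since $\dot z=b>0$ when $z=0$, a point of $K$ with $z\le0$ would have a backward limit set inside $\{z<0\}$. Average $\dot x$, $\dot y$ and $\dot z/z$ over an invariant measure on that set. This gives $\langle x\rangle=a\langle z\rangle$ and $\langle b/z\rangle+a\langle z\rangle=c$, which is impossible for $z<0$.

Equation (2) with constant coupling $k$ reads

$$\dot\xi_1=-2k\xi_1-\xi_2-\xi_3,\qquad \dot\xi_2=\xi_1+a\xi_2,\qquad \dot\xi_3=z\xi_1+(x-c)\xi_3 .$$

A nonzero solution with $\xi_1\equiv0$ has $\xi_2=-\xi_3$, which forces $x\equiv a+c$. Then $\dot z=b+az>b$, contradicting boundedness. An adjoint solution $\eta$ with $\eta_1\equiv0$ satisfies

$$\eta_2=-z\eta_3,\qquad \dot\eta_2=-a\eta_2,\qquad \dot\eta_3=-(x-c)\eta_3 .$$

Differentiating the first relation gives $(az+b)\eta_3=0$, so $\eta=0$. This proves (H).

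Now let $k=k_2>k_*$ and $g=2/(2k-X)$. Then $g<a$ and $(1+Z)g<1/g$. Along an orbit, solve

$$\dot g_1=1-(\varrho+a)g_1,\qquad \dot g_2=1-(\varrho+x-c)g_2,\qquad \varrho=2k-g_1-zg_2,$$

with $g_1(0)=g_2(0)=g$. On the square $[0,g]^2$ we have $\varrho>X+1/g$. Hence $\dot g_i<0$ when $g_i=g$, while $\dot g_i>0$ when $g_i$ is below a fixed positive constant. Both functions therefore remain in $[\alpha,g]$.

In the variables $w=\xi_1+g_1\xi_2+g_2\xi_3$ and $Y=(\xi_2,-\xi_3)^T$, the equation is triangular:

$$\dot w=-\varrho w,\qquad \dot Y=\begin{pmatrix}a-g_1&g_2\\ zg_1&x-c-zg_2\end{pmatrix}Y+\begin{pmatrix}1\\-z\end{pmatrix}w .$$

The change of variables and its inverse are uniformly bounded. Let $\Pi(t,t')$ be the propagator of the $2\times2$ block. The off-diagonal coefficients of this block are positive and bounded away from zero. Consequently,

$$\|\Pi(t,t')\|\ge e^{(a-g)(t-t')}\ge1\qquad(t\ge t'),$$

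which gives the bound on $\lambda_1(k_2)$.

The entries of $\Pi(t+1,t)$ lie in a fixed interval $[1/C,C]$. Products of such matrices have mutually comparable entries, and by Birkhoff's contraction theorem [20] their ratio $\sigma_2/\sigma_1$ decays exponentially. Thus, for $0\le t'\le t$,

$$\|\Pi(t,t')\|\,\|\Pi(t',0)\|\le C\|\Pi(t,0)\|,\qquad |\det\Pi(t,t')|\le Ce^{-\gamma(t-t')}\|\Pi(t,t')\|^2,$$

where we may take $\gamma\le1/g$.

The second exterior power of the triangular system is again triangular. Its diagonal blocks have propagators $\det\Pi$ and $e^{-\int\varrho}\,\Pi$, and each is bounded by $Ce^{-\gamma(t-t')}\|\Pi(t,t')\|^2$. Variation of constants gives

$$\|\wedge^2\Phi_2(t,0)\|\le C(1+t)e^{-\gamma t}\|\Pi(t,0)\|^2\le C(1+t)e^{-\gamma t}\|\Phi_2(t,0)\|^2 .$$

This is (D), with any smaller $\gamma$. ∎

We now take $k_1=0$ and draw three consequences.

**The parameters of [6].** For $a=b=0.2$, $c=7$ and $k_2=2.4$, Theorems 1 and 3(b) apply with no further assumption. Both static exponents are reported there to be positive. Given this, any jitter produces a frequency of order at least $1/\log(1/\delta)$ below which no window exists.

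**Strong coupling.** For $k_2>k_*$, no numerical input is needed. If $\mu$ is not concentrated at an equilibrium, the flow direction gives $\lambda_1(0)\ge0$. Synchronization with jitter $\delta$ is then impossible once $\tau_2>C\log(1/\delta)/\lambda_1(k_2)$, whatever the off-time. The exponentially accurate formulas in Theorem 2(a,b) also hold. Part (c) holds for every such $\mu$ with $\lambda_1(0)>0$ and negative mean divergence, since its exponents then have signs $(+,0,-)$.

**The exact square wave.** Suppose that the attractor contains a saddle periodic orbit on which $\lambda_1(k_2)\ge0$, with $k_2>0$. The inequality is automatic for $k_2>k_*$. Let $r$ be the multiplicity of $\lambda_1(k_2)$ on this orbit.

The three uncoupled exponents are distinct, so Theorem 3(a) applies. Also $\lambda^{(r)}(0)>0$. For $r=1,2$ this is the saddle property, and for $r=3$ it follows from $\lambda^{(3)}(0)=3\lambda_1(k_2)+2k_2$. Hence, on this orbit and for each fixed duty cycle,

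$$\Lambda_0\ge\frac{\bar\lambda^{(r)}}{r}-\frac CT>0$$

at **every** sufficiently low frequency. Windows in which all orbits of the attractor are transversally stable therefore cannot accumulate at $\omega=0$, even without jitter.

## VI. Conclusions

We have analyzed switching coupling beyond the averaging regime, using the full variational equation on an arbitrary compact invariant set. With any timing jitter, the transverse spectrum obeys a slow switching law, with a correction of sharp order $\log(1/\delta)/T$. For long on-phases, the windows are determined by one scalar function of the off-time, whose oscillations die out when the leading uncoupled exponent is simple.

The results have the following limits. They concern linear stability, so they do not describe the frequency locking of desynchronized motion observed in [6]. The constants $C$ and $\alpha$ come from compactness and are not explicit. The threshold $k_*$ exceeds $2.4$ for the parameters of [6], so at that coupling the spectral gap in Theorem 2 remains an assumption. Finally, for a square wave with neither jitter nor pulse, the lower bound on typical chaotic orbits is proved only for most duty cycles and for doubly exponentially many periods. Its extension to infinite time remains open.
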